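\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\tO}{\widetilde O}
\newcommand{\negl}{O(d^{-\infty})}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{remark}[Theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{Unbounded solutions of the SKT system with detailed balance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the entropy structure of the Shigesada--Kawasaki--Teramoto (SKT) system does not prevent finite-time blow-up. For fourteen or more species, and in every sufficiently large even dimension, we construct a symmetric matrix of positive diffusion coefficients for which the densities of a smooth positive solution become infinite in finite time. The same matrix works in every smooth bounded domain, for all linear diffusion rates and all Lotka--Volterra reactions. The singularity is self-similar and non-radial. It consists of metastable spherical fronts, whose exponentially slow erosion is compensated by small waves carried by the other species.
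\end{abstract}

\section{Introduction}

\subsection{The system}

Let $\Omega\subset\R^d$ be a smooth bounded open set. The model of Shigesada, Kawasaki and Teramoto \cite{SKT} for $I$ densities $U=(u_1,\dots,u_I)$ reads
\begin{equation}\label{skt}
\pa_tU-\Delta[DU+A(U)]=R(U)\ \text{ in }\Omega,\qquad \pa_nU=0\ \text{ on }\pa\Omega,
\end{equation}
where $D=\diag(d_1,\dots,d_I)$ and
\[
A(U)_i=u_i\sum_ja_{ij}u_j,\qquad R(U)_i=u_i\Big(R_i-\sum_jR_{ij}u_j\Big).
\]
By Amann's theory \cite{Amann}, smooth positive data compatible with the boundary condition generate a unique maximal classical solution. The question is whether this solution is global.

Global \emph{weak} solutions come from entropy methods. Chen and J\"ungel \cite{CJ} built them for two species. Desvillettes, Lepoutre, Moussa and Trescases \cite{DLM,DLMT} combined entropy with duality estimates to reach nonlinear rates, and singled out global classical solvability of the fully coupled system as a major open problem. For more species, the entropy $\sum\pi_i\int u_i\log u_i$ is available under the \emph{detailed balance} condition $\pi_ia_{ij}=\pi_ja_{ji}$, $\pi_i>0$. Under this condition global weak solutions exist for every $I$ and $d$ \cite{CDJ}; see \cite{LM,DH} for extensions.

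Global \emph{classical} solutions were obtained for triangular systems \cite{HNP,BDD} and for small data \cite{DM}, and entropy was shown to give partial regularity \cite{BRZ}. The two-species problem was recently settled by Bai, Guo and Zhou \cite{BGZ}. If $I=2$, $d_i>0$, $a_{ij}\ge0$, $R_{ii}>0$ and $R_{ij}\geq0$, classical solutions are global and uniformly bounded, in every dimension and every smooth bounded domain. Two species with positive cross-diffusion coefficients always satisfy detailed balance. It is therefore natural to ask whether the theorem of \cite{BGZ} extends to all systems with detailed balance. We prove that it does not.

Singular solutions of parabolic systems are known since Star\'a and John \cite{SJ}, see also Mooney \cite{Mooney}. In those works the coefficients are functions which can be fitted to a chosen singular map. In \eqref{skt} only finitely many constants can be chosen, and they are subject to sign and symmetry constraints.

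\subsection{Assumptions}

The matrices which we consider satisfy
\begin{itemize}
\item[\textbf{H}] $a_{ij}=a_{ji}>0$ for all $i,j$.
\end{itemize}
This is detailed balance with $\pi_i=1$. For $U>0$, the matrix $\diag(1/u_i)\,A'(U)$ is then symmetric and
\begin{equation}\label{sym}
\big\langle\diag(1/u_i)A'(U)y,y\big\rangle=\frac12\sum_{i,j}a_{ij}u_iu_j\Big(\frac{y_i}{u_i}+\frac{y_j}{u_j}\Big)^2\ge2\sum_ia_{ii}y_i^2 .
\end{equation}
Hence $D+A'(U)$ is diagonalizable with positive eigenvalues when $d_i\ge0$. Moreover $A$ is a diffeomorphism from $(0,\infty)^I$ onto its image, because in the variables $\log u_i$ it is the gradient of the strictly convex function $\frac12\sum a_{ij}u_iu_j$.

\subsection{Notations}

In Sections \ref{s2}, \ref{s3} and \ref{s5}, the dimension $d=2n$ is the large parameter and $h=1/n$. We write $f\lesssim g$, or $f=\tO(g)$, when $|f|\le Cd^{C}g$. Here $C$ is independent of $d$, of the mode $k$, of the controls and of the exponent $N$ introduced below. A quantity is \emph{negligible}, written $\negl$, if it is $O(d^{-M})$ for every $M$. The symbol $o(1)$ refers to $d\to\infty$, uniformly in the controls.

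The spaces $X$ and $Y$ of functions on $(0,\infty)$ are defined by the norms
\[
\|w\|_X=\sup|w|+\int_0^\infty|w'|,\qquad\|g\|_Y=\int_0^\infty\min(\xi,1)\,|g(\xi)|\,d\xi,
\]
the elements of $X$ being absolutely continuous. Note that $X$ is a Banach algebra. For $\nu>0$ we set
\[
\Gamma_\nu(\xi)=(\xi/\nu)^ne^{n(1-\xi/\nu)},\qquad\text{so that}\quad h\Gamma_\nu'=\Big(\frac1\xi-\frac1\nu\Big)\Gamma_\nu .
\]
This function increases up to $\Gamma_\nu(\nu)=1$ and then decreases. Its integral is comparable to $\sqrt h$, and it is exponentially small away from $\nu$. Finally $\cQ=((-\infty,0]\times\R^d)\setminus\{(0,0)\}$.

\subsection{Main result}

\begin{Theo}\label{main}
There is $d_0$ such that, for every even $d\ge d_0$ and every $I\ge14$, there exist $\theta\in(0,1)$ and a matrix $(a_{ij})$ satisfying \textbf{H} with the following property.

Let $\Omega\subset\R^d$ be smooth and bounded, $x_0\in\Omega$, $d_i\ge0$ and $R_i,R_{ij}\in\R$. Then there are $T,C>0$ and a positive solution $U\in\mathscr C^\infty([0,T)\times\overline\Omega)^I$ of \eqref{skt} such that, for all $i$,
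\begin{equation}\label{rate}
C^{-1}\le\big(T-t+|x-x_0|^{2/(1-\theta)}\big)^{\theta}\,u_i(t,x)\le C\quad\text{on }[0,T)\times\overline\Omega .
\end{equation}
In particular $u_i(t,x_0)\to\infty$ as $t\to T$.
\end{Theo}

The core of the proof is an exact self-similar solution.

\begin{Theo}\label{profile}
Let $d$ be even and large, $0<\alpha\le e^{-d}$ and $I=14$. There are a matrix satisfying \textbf{H} and a positive solution $U_*\in\mathscr C^\infty(\cQ)^I$ of $\pa_tU_*=\Delta A(U_*)$ such that
\begin{equation}\label{hom}
U_*(r^{2+2\alpha}t,rx)=r^{-2\alpha}U_*(t,x)\qquad\text{for all }r>0 .
\end{equation}
\end{Theo}

\begin{remark}
Theorem \ref{main} includes $d_i>0$ and arbitrarily strong competition $R_{ij}>0$. The hypotheses of \cite{CDJ} and those of \cite{BGZ}, except $I=2$, can therefore all hold at once.

We have $\theta=\alpha/(1+\alpha)$. By \eqref{rate}, the solution stays bounded in $L^p(\Omega)$ for all $p<d/(2\alpha)$, and in particular its entropy stays bounded. Since $\alpha$ can be taken arbitrarily small, no fixed $L^p$ bound with $p<\infty$ is a continuation criterion for the whole class \textbf{H}.

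The threshold $d_0$ is not explicit, and we do not claim that the blow-up is stable. The theorem says nothing about $d\le3$, or about detailed balance with $3\le I\le13$.
\end{remark}

\subsection{Structure of the paper}

In large dimension, the equation for a self-similar profile resembles a viscous conservation law in the radial variable, with viscosity $2/d$. A single species then has an approximate profile made of one viscous shock, which we call a \emph{front}. The error is exponentially small, as for metastable shocks \cite{RW}. The solvability conditions sit at the \emph{sonic points}, where a diffusion eigenvalue equals the radial variable. A front can also be made slightly ellipsoidal at no cost, a linearized form of the ellipsoidal similarity solutions of Ham \cite{Ham}. This deformation drives non-radial waves in other species, the \emph{relays}. Quadratic interactions of these waves reach all the sonic points, and can be tuned to fulfil the solvability conditions.

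In Section \ref{s2} we solve the profile equation up to eleven multipliers, with a matrix depending on eleven controls. In Section \ref{s3} we compute the multipliers to leading order and cancel them, which proves Theorem \ref{profile}. Section \ref{s4} deduces Theorem \ref{main}. The Appendix (Section \ref{s5}) contains the linear estimates.

\section{The profile equation with multipliers}\label{s2}

\subsection{Reduction by symmetry}

Write $x=(x',x'')\in\R^n\times\R^n$ and $q=(|x'|^2-|x''|^2)/|x|^2$. On functions of $q$, the Laplacian of the unit sphere is $4[(1-q^2)\pa_q^2-nq\pa_q]$. Its eigenfunctions are the Gegenbauer polynomials $Y_k(q)$, normalized by $Y_k(1)=1$. The eigenvalues are $-2d\,m_k$, where
\[
m_k=k\,(1+(k-1)h);\qquad m_0=0,\quad m_1=1,\quad m_k\ge2\ \text{ for }k\ge2 .
\]
We have $Y_1=q$, $|Y_k|\le1$, $Y_k(-q)=(-1)^kY_k(q)$, and the spherical mean of $q^2$ is $1/(n+1)$. The product $Y_kY_{k'}$ is a convex combination of $Y_0,\dots,Y_{k+k'}$ \cite[Theorem 6.8.2]{AAR}. Hence the functions $V=\sum_kV_k(\xi)Y_k(q)$ with
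\[
\|V\|=\sum_k2^k\|V_k\|_X<\infty
\]
form a Banach algebra $\mathbb X$, with constant $1$. We define $\mathbb Y$ from $Y$ in the same way.

The fourteen species are labelled $(j,s)$, with $1\le j\le7$ and $s=\pm1$. Given symmetric $7\times7$ matrices $E$ and $O$ with $E_{jl}>|O_{jl}|$, the matrix
\[
a_{(j,s),(l,s')}=\tfrac12(E_{jl}+ss'O_{jl})
\]
satisfies \textbf{H}. Fix a smooth function $0\le\vartheta\le1$, equal to $0$ on $[0,20]$ and to $1$ on $[21,\infty)$. Put $\kappa(\xi)=\exp(-\alpha\int_0^\xi\vartheta(y)\,dy/y)$ and $\theta=\alpha/(1+\alpha)$. We look for
\begin{equation}\label{ansatz}
u_{(j,s)}(t,x)=(-t)^{-\theta}\kappa(\xi)\,V_j(\xi,sq),\qquad\xi=\frac{(1-\theta)|x|^2}{2d\,(-t)^{1-\theta}},\qquad V\in\mathbb X^7 .
\end{equation}
Let $V^e$ and $V^o$ be the even and odd parts of $V$ in $q$, and set
\[
W=\cA(V),\qquad\cA(V)_j=V_j\,(EV^e+OV^o)_j .
\]
For $x\ne0$ and $t<0$, the equation $\pa_tU=\Delta A(U)$ becomes, mode by mode,
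\[
V_k'+\alpha(1-\vartheta)\frac{V_k}\xi=\kappa^{-1}\Big(h\pa_\xi^2+\frac1\xi\pa_\xi-\frac{m_k}{\xi^2}\Big)(\kappa^2W_k).
\]
We rewrite this as
\begin{equation}\label{prof}
V'=\cM W+\cR(V,W),\qquad(\cM W)_k=\Big(\kappa\Big(hW_k'+\frac{W_k}\xi\Big)\Big)'-(m_k-1)\frac{\kappa W_k}{\xi^2},
\end{equation}
where
\[
\cR(V,W)=-\alpha(1-\vartheta)\frac V\xi+3h\kappa'W'+\Big(\frac{\kappa'}\xi+\frac{h(\kappa^2)''}\kappa\Big)W .
\]
The linear operator $\cR$ preserves each mode, and has norm $O(\alpha)$ from $\mathbb X^7\times\mathbb X^7$ to $\mathbb Y^7$. It is thus negligible. Recall also that $\kappa=1$ on $(0,20]$.

\subsection{Two approximate fronts}

The indices $j=1,2$ are the fronts and $l=3,\dots,7$ are the relays. For $1\le j\le 7$ we put
\[
\sigma_j=2\ \text{ if $j$ is odd},\qquad\sigma_j=3\ \text{ if $j$ is even},\qquad\zeta_j(\xi)=\frac\xi{\xi-\sigma_j}.
\]
A number $\gamma\in(0,1/10]$, independent of $d$, will be fixed in Lemma \ref{inv}. Constants may depend on it.

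\begin{lem}\label{front}
For $j=1,2$ and $d$ large, there is a smooth nondecreasing function $S^0_j$, whose first three derivatives are $\tO(1)$, such that:
\begin{itemize}
\item[(i)] $2S_j^0=\lambda_j^\pm$ is constant for $\pm(\xi-\sigma_j)\ge\gamma$, and $\lambda_j^\pm=\sigma_j\pm2\gamma+o(1)$;
\item[(ii)] $(S_j^0)'\le Cd\,e^{-cd|\xi-\sigma_j|}$, and $\pm(2S_j^0-\xi)\ge\gamma/2$ for $Ch\le\pm(\xi-\sigma_j)\le\gamma$;
\item[(iii)] with $W_j^0=(S^0_j)^2$, the function $(S_j^0)'-h(W^0_j)''-(W_j^0)'/\xi$ is negligible in $\mathscr C^1$.
\end{itemize}
\end{lem}

\begin{proof}
Drop the index $j$. Solve $S'=hW''+W'/\xi$, $W=S^2$, with $S(\sigma)=\sigma/2$ and $hW'(\sigma)=\gamma^2/\sigma$. In the variable $y=(\xi-\sigma)/h$, the solution converges locally uniformly, with its derivatives, to that of
\[
\pa_y(S^2)=\big(\gamma^2-(S-\sigma/2)^2\big)/\sigma,\qquad S|_{y=0}=\sigma/2 .
\]
This limit increases from $\sigma/2-\gamma$ to $\sigma/2+\gamma$. Fix $y_0$ large. For small $h$ we have $\pm(2S-\sigma)>3\gamma/2$ at $y=\pm y_0$, and $hW'$ is small there.

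The function $P=W'$ solves $hP'=(1/(2S)-1/\xi)P$. It is therefore positive, and decays like $e^{-c|y|}$ from $|y|=y_0$ up to $|\xi-\sigma|=\gamma$. The variation of $W$ over this range is as small as we wish if $y_0$ is large. It remains to multiply $P$ by a fixed cut-off, equal to $1$ for $|\xi-\sigma|\le\gamma/2$ and to $0$ for $|\xi-\sigma|\ge\gamma$, and to integrate from $\sigma$.
\end{proof}

For the relays we take $S^0_l=\sigma_l$ and $W_l^0=\sigma_l^2$. We regard $S^0$ and $W^0$ as radial elements of $\mathbb X^7$. Define the diagonal operators
\[
(\Lambda v)_{j,k}=\lambda_{j,k}v_{j,k},\qquad Lw=(\Lambda^{-1}w)'-\cM w,
\]
where $\lambda_{j,k}=2S_j^0$ for a front, and, for a relay, $\lambda_{l,k}=2\sigma_l$ if $k$ is even and $\lambda_{l,k}=\sigma_l$ if $k$ is odd. The sonic points of the mode $0$ form the set
\[
\Sigma=\{\lambda_1^-,\lambda_1^+,\lambda_2^-,\lambda_2^+,4,6\}.
\]

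Let $w^*\in\mathbb X^7$ have components $w_j^*=(W_j^0)'\,q$ for $j=1,2$, and $0$ otherwise. Since $m_1=1$, the coefficient of $q$ in $(Lw^*)_j$ is the derivative of the function in Lemma \ref{front} (iii). So $Lw^*$ is negligible. This is the ellipsoidal deformation of the fronts.

The following lemma is proved in the Appendix.

\begin{lem}\label{lin}
There is a linear operator $\cG:\mathbb Y^7\to\mathbb X^7$, acting separately on each component and each mode, with $\|\cG\|\lesssim1$, such that $L\cG g-g$ is a sum of eleven Dirac masses in $\xi$:
\begin{itemize}
\item $\mu_j^-\delta_{\lambda_j^-}+\mu_j^+\delta_{\lambda_j^+}$ in the mode $0$ of each front $j$;
\item $\mu_j^*\delta_{\sigma_j}$ in the mode $1$ of each front $j$;
\item $\mu_l\delta_{2\sigma_l}$ in the mode $0$ of each relay $l$.
\end{itemize}
The multipliers $\mu$ are continuous linear forms of $g$.
\end{lem}

\subsection{The coefficients}

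Let $N$ be a large fixed integer, and put
\[
\ep=d^{-N},\qquad\eta=\ep^{14},\qquad K_j=\int\Gamma_{\sigma_j}(S_j^0)'\Big/\int\Gamma_{\sigma_j}\quad(j=1,2).
\]
By Lemma \ref{front}, $K_j$ is comparable to $\sqrt d$. The integer $N$ is chosen so that the finitely many quantities $\tO(\ep)$ which appear below tend to $0$.

The \emph{controls} are the eleven numbers
\[
\beta_1,\ \beta_2,\qquad c_{33},\ c_{44},\ c_{55},\ c_{66},\ c_{77},\qquad c_{34},\ c_{56},\ c_{47},\ c_{67},
\]
all in $[-\frac12,\frac12]$. We complete $(c_{ll'})_{3\le l,l'\le7}$ into a symmetric matrix by zeros.

The symmetric matrix $E$ has diagonal entries $1$, and
\[
E_{13}=E_{14}=E_{25}=E_{26}=\ep^2,\qquad E_{ll'}=\ep^2\quad(l\neq l',\ l,l'\ge3).
\]
Its other entries equal $\ep^3$. The symmetric matrix $O$ is given by
\begin{gather*}
O_{11}=O_{22}=1-\ep^2,\qquad O_{ll'}=\ep^2c_{ll'}\quad(l,l'\ge3),\qquad O_{14}=\ep^3\beta_1,\qquad O_{25}=\ep^3\beta_2,\\
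O_{13}=O_{15}=O_{17}=-\ep^4/K_1,\qquad O_{24}=O_{26}=-\ep^4/K_2 .
\end{gather*}
Its other entries vanish. Thus $E_{jl}>|O_{jl}|$ for all $j,l$.

\subsection{Fixed point}

From now on $S=V_0$ and $Z=V_1$ denote the modes $0$ and $1$ of $V$.

\begin{Propo}\label{fix}
For $d$ large and each value of the controls, there is $V\in\mathbb X^7$ solving \eqref{prof} with the Dirac masses of Lemma \ref{lin} added to the right-hand side. The multipliers depend continuously on the controls. Moreover $\|V-S^0\|\lesssim\ep^2$, and in the norm of $X$,
\begin{align}
Z_j&=\eta(S_j^0)'+\tO(\ep^2\eta)\qquad(1\le j\le7),\label{Z0}\\
W_{j,1}&=Z_j(ES)_j+S_j(OZ)_j+\tO(\eta^3),\label{W1}\\
W_{j,0}&=S_j(ES)_j+F_j,\qquad F_j=\tfrac1{n+1}Z_j(OZ)_j+\tO(\eta^3).\label{W0}
\end{align}
\end{Propo}

\begin{proof}
Write $V=S^0+v$ and $W=W^0+\Lambda v+\mathcal N(v)$. When $\ep=0$ we have $\cA(V)_j=V_j^2$ for a front and $\cA(V)_l=V_lV_l^e$ for a relay, and $\Lambda$ is the differential of this map at $S^0$. As $\|S^0\|\le C$, the quadratic polynomial $\mathcal N$ has constant and linear parts of norm $O(\ep^2)$, and a bounded quadratic part.

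In terms of $w=\Lambda v+\mathcal N(v)$, equation \eqref{prof} reads
\[
L(w-\eta w^*)=(\Lambda^{-1}\mathcal N(v))'+\mathcal E(v),\qquad\mathcal E(v)=\cR(V,W)+\cM W^0-(S^0)'-\eta Lw^* .
\]
For $\|v\|\le1$, both $\mathcal E(v)$ and its Lipschitz constant are negligible in $\mathbb Y^7$. We solve
\begin{equation}\label{fp}
\Lambda v=\eta w^*-\mathcal N(v)+\cG\big[(\Lambda^{-1}\mathcal N(v))'+\mathcal E(v)\big].
\end{equation}
On the ball $\|v\|\le\ep$, the right-hand side has norm $\tO(\ep^2)$ and Lipschitz constant $\tO(\ep)$. The contraction principle gives $v$, with $\|v\|\lesssim\ep^2$, depending continuously on the controls.

Let $v^\perp$ and $v^{\perp\perp}$ be the projections of $v$ on the modes $k\ge1$ and $k\ge2$. Multiplication by a radial function preserves the modes, so
\[
\|\mathcal N(v)^\perp\|\lesssim\ep^2\|v^\perp\|,\qquad\|\mathcal N(v)^{\perp\perp}\|\lesssim\ep^2\|v^{\perp\perp}\|+\|v^\perp\|^2 .
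\]
Projecting \eqref{fp}, we get $\|v^\perp\|\lesssim\eta$, then \eqref{Z0}, and $\|v^{\perp\perp}\|\lesssim\eta^2$. Finally we expand $\cA(V)$. The terms omitted in \eqref{W1} and \eqref{W0} are products of $v^\perp$ and $v^{\perp\perp}$.
\end{proof}

\section{Cancellation of the multipliers}\label{s3}

The global bounds above are too crude to evaluate the multipliers. We shall see that each multiplier is determined by the behavior of $V$ near the points of $\Sigma$.

\subsection{A local lemma}

Let $\nu\in\Sigma$. Below, $\mathcal I$ is an interval centered at $\nu$, with fixed radius at most $\gamma/2$. All the $\lambda_{j,k}$ are constant on $\mathcal I$, and each of them either equals $\nu$ or stays at distance at least $\gamma/2$ from $\mathcal I$. We shall shrink $\mathcal I$ finitely many times without comment.

Let $\omega>0$ be bounded below by a power of $1/d$, and let $f^*$ be bounded and Lipschitz uniformly in $d$. We write $f\simeq\omega f^*$ if
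\[
f/\omega-f^*=f_1+f_2,\qquad\|f_1\|_{L^\infty(\mathcal I)}=o(1),\qquad\|f_2\|_{L^1(\mathcal I)}\lesssim\ep .
\]

\begin{lem}\label{loc}
Let $P=(P_i)$ satisfy $\|P\|_{L^1(\mathcal I)}\lesssim1$ and
\[
hP_i'=\Big(\frac1{\lambda_i}-\frac1\xi\Big)P_i+(BP)_i+G_i-\mu_i\phi\quad\text{on }\mathcal I .
\]
Here the $\lambda_i$ are among the above constants, $\|B\|_{L^\infty}\lesssim\ep$, $\phi$ is either $1$ or $\delta_\nu$, and $\mu_i=0$ if $\lambda_i\ne\nu$. Then, on any smaller concentric interval $\mathcal I'$:
\begin{itemize}
\item[(i)] $\|P\|_{L^1(\mathcal I')}+|\mu|\lesssim\|G\|_{L^1(\mathcal I)}+\negl$.
\item[(ii)] If $G\simeq\omega G^*$, then
\[
P_i\simeq-\frac{\omega\,G_i^*}{1/\lambda_i-1/\xi}\quad\text{if }\lambda_i\ne\nu,\qquad\mu_i=\omega\,\frac{\int\Gamma_\nu}{\int\Gamma_\nu\phi}\,\big(G_i^*(\nu)+o(1)\big)\quad\text{if }\lambda_i=\nu .
\]
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $B=0$, so that we can drop the index $i$. Choose points $\xi_\pm\in\mathcal I$ on either side of $\mathcal I'$, at a fixed distance from it, where $|P|\lesssim1$.

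If $\lambda\ne\nu$, the coefficient $1/\lambda-1/\xi$ has a sign and is bounded away from $0$. We integrate from the point $\xi_\pm$ from which homogeneous solutions decay. Up to an exponentially small term, $P(\xi)$ is then the integral of $G$ against a kernel bounded by $Cd\,e^{-cd|\xi-y|}$, of total mass $-(1/\lambda-1/\xi)^{-1}+o(1)$. Both claims follow.

If $\lambda=\nu$, we have $(h\Gamma_\nu P)'=\Gamma_\nu(G-\mu\phi)$. Integrating between $\xi_-$ and $\xi_+$ gives
\[
\mu\int_{\xi_-}^{\xi_+}\Gamma_\nu\phi=\int_{\xi_-}^{\xi_+}\Gamma_\nu G+O(e^{-cd}),
\]
which yields the claims on $\mu$. For $\xi\in\mathcal I'$, integrate from the point $\xi_\pm$ lying on the same side of $\nu$. As $\Gamma_\nu$ increases along the way, we get $h|P(\xi)|\le\|G\|_{L^1}+C|\mu|+O(e^{-cd})$.

For general $B$, treat $BP$ as a source. This gives (i) with the extra term $\tO(\ep)\|P\|_{L^1(\mathcal I)}$. Iterating on $M$ nested intervals, we replace this term by $C_M(d^C\ep)^Md^C$, and $M$ is arbitrary. This proves (i). Under the assumption of (ii), it follows that $BP\simeq\omega\cdot0$, and we are back to the case $B=0$.
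\end{proof}

\subsection{The waves carried by the relays}

\begin{lem}\label{wave}
Near each point of $\Sigma$ and for $l\ge3$, we have $Z_l\simeq\ep^4\eta\,\zeta_l$ and $Z_l'\simeq\ep^4\eta\,\zeta_l'$.
\end{lem}

\begin{proof}
Put $f_l=W_{l,1}-\sigma_lZ_l$. By \eqref{fp},
\[
\sigma_lZ_l=\cG_{l,1}[f_l'/\sigma_l]-f_l+\negl\quad\text{in }X .
\]
By \eqref{Z0} and \eqref{W1},
\[
\Big\|f_l-\eta\sigma_l\sum_{j=1,2}O_{lj}(S_j^0)'\Big\|_X\lesssim\ep^2\max_{l'\ge3}\|Z_{l'}\|_X+\ep^5\eta .
\]
These two relations first give $\|Z_l\|_X\lesssim\ep^3\eta$, and then
\begin{equation}\label{Zl}
Z_l=\eta\sum_{j=1,2}O_{lj}\big(w_{lj}/\sigma_l-(S_j^0)'\big)+\tO(\ep^5\eta),\qquad w_{lj}=\cG_{l,1}[(S_j^0)''] .
\end{equation}

The mode $1$ of a relay carries no multiplier, and $m_1=1$. We can therefore integrate the equation for $w=w_{lj}$ once. For some constant $K$,
\[
hw'=\Big(\frac1{\sigma_l}-\frac1\xi\Big)w-(S_j^0)'+K\quad\text{on }(1,20).
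\]
Multiply by $\Gamma_{\sigma_l}$ and integrate, using $|w|\lesssim1$. We find that $K$ is negligible if $\sigma_l\ne\sigma_j$, and that $K=K_j+\negl$ if $\sigma_l=\sigma_j$.

Near $\Sigma$ we have $(S_j^0)'=0$. If $\sigma_l\neq\sigma_j$, Lemma \ref{loc} (i) and the equation show that $w$ and $w'$ are negligible in $L^1(\mathcal I)$. If $\sigma_l=\sigma_j$, Lemma \ref{loc} (ii) gives $w\simeq-K_j\sigma_l\zeta_l$. The same lemma, applied to $hw''=(1/\sigma_l-1/\xi)w'+w/\xi^2$, gives $w'\simeq-K_j\sigma_l\zeta_l'$. In this second case $O_{lj}=-\ep^4/K_j$, and we conclude by \eqref{Zl}.
\end{proof}

In particular $Z_l/(\ep^4\eta)-\zeta_l=o(1)$ uniformly near $\Sigma$, so that the relations of Lemma \ref{wave} can be multiplied.

\subsection{The multipliers of the mode 1}

\begin{lem}\label{shape}
For $j=1,2$,
\begin{equation}\label{mu1}
\mu_j^*=-\tfrac12\ep^7\eta\,\Big(\beta_j\big[\zeta_{3-j}(\lambda_j^+)-\zeta_{3-j}(\lambda_j^-)\big]+o(1)\Big).
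\end{equation}
Moreover $\|Z_j\|_{W^{1,1}(\mathcal I)}\lesssim\ep^7\eta$ near each point of $\Sigma$.
\end{lem}

\begin{proof}
Let $w=W_{j,1}$. Integrating the mode $1$ of \eqref{prof}, we find constants $C^\pm$ such that $\mu_j^*=C^+-C^-$ and
\[
Z_j-hw'-w/\xi=C^\pm+\negl\qquad\text{for }\xi\in(1,20),\ \pm(\xi-\sigma_j)>0 .
\]
By \eqref{W1}, $w=\tilde\lambda Z_j+f$, where
\[
\tilde\lambda=(ES)_j+O_{jj}S_j=\lambda_{j,1}+\tO(\ep^2),\qquad f=S_j\sum_{l\ge3}O_{jl}Z_l+\tO(\eta^3).
\]
Near $\Sigma$ we therefore have
\[
hw'=\Big(\frac1{\lambda_{j,1}}-\frac1\xi\Big)w+\tO(\ep^2)\,w-\frac f{\tilde\lambda}-C^\pm+\negl .
\]
Lemma \ref{wave} gives $f/\tilde\lambda\simeq\frac12\ep^7\eta\,\beta_j\zeta_{3-j}$ and $\|f\|_{W^{1,1}(\mathcal I)}\lesssim\ep^7\eta$. Lemma \ref{loc} (ii) at $\nu=\lambda_j^\pm$, with $\phi=1$, yields
\[
C^\pm=-\tfrac12\ep^7\eta\,\big(\beta_j\zeta_{3-j}(\lambda_j^\pm)+o(1)\big),
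\]
hence \eqref{mu1}. Now regard $C^\pm$ as part of the source. Lemma \ref{loc} (i) bounds $w$ in $L^1$ near every point of $\Sigma$, and the equation then bounds $w'$. The estimate of $Z_j=(w-f)/\tilde\lambda$ follows.
\end{proof}

\subsection{The multipliers of the mode 0}

For $l\ge3$, set
\[
\Phi_l=\Big(\zeta_l\sum_{l'\ge3}c_{ll'}\zeta_{l'}\Big)',\qquad\omega=\frac{\ep^{10}\eta^2}{n+1}.
\]

\begin{lem}\label{drift}
For $l\ge3$ and $j=1,2$,
\begin{align}
\mu_l&=-\frac{\omega\int\Gamma_{2\sigma_l}}{2\sigma_l}\,\big(\Phi_l(2\sigma_l)+o(1)\big),\label{mu2}\\
\mu_j^\pm&=-\frac{\ep^2\omega\int\Gamma_{\lambda_j^\pm}}2\,\Big(\sum_{l=2j+1}^{2j+2}\frac{\Phi_l(\lambda_j^\pm)}{\lambda_j^\pm-2\sigma_l}+o(1)\Big).\label{mu3}
\end{align}
\end{lem}

\begin{proof}
Fix $\nu\in\Sigma$. By \eqref{W0} and Lemmas \ref{wave} and \ref{shape}, we have near $\nu$
\[
F_l'\simeq\omega\Phi_l\quad(l\ge3),\qquad\|F_j'\|_{L^1(\mathcal I)}\lesssim\ep^{14}\eta^2\quad(j=1,2).
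\]
Let $P=W_0'$. Then $P=MS'+F'$, where
\[
M=\diag(ES)+\diag(S)E=\diag(\lambda_{j,0})+\tO(\ep^2).
\]
The mode $0$ of \eqref{prof} reads
\begin{equation}\label{m0}
hP'=S'-P/\xi-\mu\,\delta_\nu+\negl,
\end{equation}
where $\mu$ is the vector of the multipliers located at $\nu$. As $S'=M^{-1}(P-F')$, Lemma \ref{loc} applies with $G=-M^{-1}F'+\negl$. Here $G_l\simeq-\omega\Phi_l/(2\sigma_l)$ for the relays and $G_j\simeq\omega\cdot0$ for the fronts. Taking $\nu=2\sigma_l$ gives \eqref{mu2}.

Now take $\nu=\lambda_j^\pm$. The same lemma gives $\|S'\|_{L^1(\mathcal I)}\lesssim\omega$ and $P_l\simeq\omega\,\xi\Phi_l/(\xi-2\sigma_l)$. Hence
\[
S_l'\simeq\omega\,\frac{\Phi_l}{\xi-2\sigma_l}\qquad(l\ge3).
\]
We return to the $j$-th row of \eqref{m0} alone, in which
\[
S_j'=\frac1{M_{jj}}\Big(P_j-S_j\sum_{l\ne j}E_{jl}S_l'-F_j'\Big).
\]
We have $S_j/M_{jj}=\frac12+\tO(\ep^2)$. Also $E_{jl}=\ep^2$ for $l\in\{2j+1,2j+2\}$, and $E_{jl}=\ep^3$ for the other $l\ne j$. This row is therefore a scalar equation of the type of Lemma \ref{loc}, with
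\[
G\simeq-\frac{\ep^2\omega}2\sum_{l=2j+1}^{2j+2}\frac{\Phi_l}{\xi-2\sigma_l}.
\]
This gives \eqref{mu3}.
\end{proof}

\subsection{End of the proof of Theorem \ref{profile}}

Divide the multipliers by the nonzero prefactors in \eqref{mu1}, \eqref{mu2} and \eqref{mu3}. We obtain a continuous map $\Theta_d:[-\frac12,\frac12]^{11}\to\R^{11}$. As $d\to\infty$, it converges uniformly to the linear map $\Theta$ obtained by deleting the terms $o(1)$ and replacing $\lambda_j^\pm$ by $\sigma_j\pm2\gamma$.

\begin{lem}\label{inv}
If $\gamma$ is small enough, $\Theta$ is invertible.
\end{lem}

\begin{proof}
Consider controls in the kernel of $\Theta$. Since $\zeta_1$ and $\zeta_2$ are injective, $\beta_1=\beta_2=0$. The off-diagonal controls link indices of opposite parity, so
\[
\Phi_l=c_{ll}(\zeta_l^2)'+x_l(\zeta_1\zeta_2)',\qquad x_l=\sum_{l'\ne l}c_{ll'} .
\]
At the points $4$ and $6$, the functions $\zeta_1$ and $\zeta_2$ are positive with negative derivatives. The equation $\Phi_l(2\sigma_l)=0$ thus means that $c_{ll}=-\tau_lx_l$, where $\tau_l>0$ depends only on the parity of $l$. Consequently
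\[
\frac{\Phi_l}{\xi-2\sigma_l}=x_lH_l,\qquad H_l=\frac{(\zeta_1\zeta_2)'-\tau_l(\zeta_l^2)'}{\xi-2\sigma_l}.
\]
The remaining four equations are
\[
x_3H_3+x_4H_4=0\ \text{ at }2\pm2\gamma,\qquad x_5H_3+x_6H_4=0\ \text{ at }3\pm2\gamma .
\]
The rational function $H_3$ has a triple pole at $2$ and a double pole at $3$. The function $H_4$ has a double pole at $2$ and a triple pole at $3$. For small $\gamma$, the ratio $H_3/H_4$ thus takes nonzero values of opposite signs at the two points $2\pm2\gamma$, and likewise at $3\pm2\gamma$. Hence $x_3=x_4=x_5=x_6=0$. Since
\[
x_3=c_{34},\qquad x_4=c_{34}+c_{47},\qquad x_5=c_{56},\qquad x_6=c_{56}+c_{67},
\]
all the off-diagonal controls vanish, and then so do the $c_{ll}$.
\end{proof}

Fix such a $\gamma$. For $d$ large, $\mathrm{Id}-\Theta^{-1}\Theta_d$ maps the cube into itself. By Brouwer's theorem, $\Theta_d$ has a zero. For these controls, $V$ solves \eqref{prof} exactly, and $V\ge1/2$. Define $U_*$ by \eqref{ansatz}. It is positive and satisfies \eqref{hom}. It remains to prove that it is smooth.

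For $t<0$, the function $U_*$ is locally bounded, and is a distributional solution for $x\ne0$. Since $d\ge3$, a cut-off argument shows that it is a solution across $x=0$. At $t=-1$, the function $A(U_*)$ solves
\[
\Delta A(U_*)=\theta U_*+\tfrac{1-\theta}2\,x\cdot\nabla U_* .
\]
The right-hand side is one derivative less regular than $A(U_*)$, because $A$ has a smooth inverse. Elliptic regularity and a bootstrap show that $U_*$ is smooth for $t<0$.

Elements of $\mathbb X$ have a limit as $\xi\to\infty$, uniformly in $q$, and $\xi^\alpha\kappa$ is constant for large $\xi$. So $U_*$ extends to a positive continuous function on $\cQ$. Near a point $(0,x)$ with $x\neq0$, we view
\[
\pa_tA(U_*)=A'(U_*)\,\Delta A(U_*)
\]
as a linear parabolic system for $A(U_*)$, with uniformly continuous coefficients. The interior $L^p$ and Schauder estimates for such systems \cite[Chapter VII]{LSU} hold up to the final time. They give smoothness up to $t=0$. \qed

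\section{Blow-up in a bounded domain}\label{s4}

The dimension is now fixed. If $I>14$, we split one species into $I-13$ equal parts and repeat the corresponding row and column of the matrix. This preserves \textbf{H} and the conclusion of Theorem \ref{profile}. We take $x_0=0$ and put the singular time at $t=0$.

Set $b=2\alpha$, $z=2+b$ and $\mathsf S_r(t,x)=(r^zt,rx)$. Define $\varrho>0$ on $\cQ$ by $|x|^2\varrho^{-2}+|t|\varrho^{-z}=1$. This function is smooth, $\varrho\circ\mathsf S_r=r\varrho$, and each component of $U_*$ is comparable to $\varrho^{-b}$. For $f$ defined on a subset $\mathcal O$ of $\cQ$, put
\[
\|f\|_{k,s}=\sup_{r>0}\ r^{-s}\sum_{i\le k}\big\|\nabla_x^i(f\circ\mathsf S_r)\big\|_{\mathscr C^{1/4,1/2}_{t,x}(\{1\le\varrho\le4\}\cap\mathsf S_r^{-1}\mathcal O)} .
\]

\subsection{The linearized operator in the whole space}

Let $\cL_*v=\pa_tv-\Delta(A'(U_*)v)$. We invert it by the Fourier transform along the group of dilations, as is done for elliptic operators with periodic ends \cite{Taubes}.

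\begin{lem}\label{whole}
There are $s\in(-b,0)$ and a linear right inverse $G_*$ of $\cL_*$ on $\cQ$ such that $\|G_*g\|_{2,s}\le C\|g\|_{0,s-z}$.
\end{lem}

\begin{proof}
For $p\in\mathbb C$, let $\cL(p)=\varrho^{z-p}\cL_*\varrho^{p}$. We let it act on $\mathsf S_2$-invariant functions, from $\mathscr C^{5/4,5/2}_{t,x}$ to $\mathscr C^{1/4,1/2}_{t,x}$. These are functions on the compact manifold $\cQ/\mathsf S_2$, whose boundary $\{t=0\}$ is a final time.

By \eqref{sym}, the principal part with frozen coefficients decouples into scalar heat operators. After adding a constant $K>0$, these are invertible on $(-\infty,0]\times\R^d$. The usual partition of unity argument with a large parameter then shows that $\cL(0)+K$ is invertible for $K$ large. The difference $\cL(p)-\cL(0)-K$ has order at most one, so it is compact. Hence $\cL(p)$ is an entire family of Fredholm operators of index $0$.

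We claim that $\cL(p)$ is injective for $p$ real and very negative. Let $\cL_*v=0$ with $v$ real and $v\circ\mathsf S_2=2^pv$, and put $e(t)=\sum_i\int v_i^2/u_{*,i}\,dx$. By \eqref{sym}, homogeneity and Young's inequality,
\[
e'\le\int\big(-c|\nabla v|^2+C\varrho^{-1}|v||\nabla v|+C\varrho^{-2}|v|^2\big)\le C\int\varrho^{-z}\varrho^b|v|^2\le\frac{C}{|t|}\,e,
\]
where $C$ does not depend on $p$. So $e(t)\le2^{Cz}e(2^zt)$. On the other hand, $e(t)=2^{-(d+b+2p)}e(2^zt)$. For $p$ very negative this forces $v=0$.

By the analytic Fredholm theorem, $\cL(p)^{-1}$ is meromorphic. Its set of poles is invariant under $p\mapsto p+2\pi i/\log2$. We can therefore choose $s\in(-b,0)$ and $s'>0$ such that the strip $|\mathrm{Re}\,p-s|\le s'$ contains no pole.

Let $g$ be supported in $\{1/2\le\varrho\le2\}$, and put
\[
g_p=\sum_{k\in\mathbb Z}2^{-k(p-z)}g\circ\mathsf S_{2^k},\qquad v_p=\varrho^p\cL(p)^{-1}(\varrho^{z-p}g_p).
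\]
Then $\cL_*v_p=g_p$, and $v_p$ is holomorphic and periodic in the strip. The mean $v$ of $v_p$ over one period of the line $\mathrm{Re}\,p=s$ solves $\cL_*v=g$. Moving the line gives $\|v\|_{2,s\pm s'}\le C\|g\|_{0,0}$. For general $g$, we use a dyadic partition of unity in $\varrho$, rescale each piece, and sum. The margin $s'$ makes the series geometric. Finally we take the real part.
\end{proof}

The lemma also holds on $[-T,0]\times\R^d$, with a constant independent of $T$. Indeed, one can extend $g$ to $t<-T$ by $g(-T,x)\,\psi(\varrho(t,x)/\varrho(-T,x))$, where $\psi$ is smooth, $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Note that no initial condition is imposed.

\subsection{Gluing}

Let $\chi_r(x)=\psi(|x|/r)$, with $0\le\psi\le1$. Choose $r_1$ with $\overline B_{2r_1}\subset\Omega$, and put
\[
U^0=\chi_{r_1}U_*+(1-\chi_{r_1})(1,\dots,1),\qquad\mathscr F(U)=\pa_tU-\Delta[DU+A(U)]-R(U),\qquad\cL=\mathscr F'(U^0).
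\]
Norms are now taken on $[-T,0]\times\overline\Omega$ minus the origin.

\begin{lem}\label{dom}
For $T$ small, $\cL$ has a right inverse $G$ with $\pa_nGg=0$ and $\|Gg\|_{2,s}\le C\|g\|_{0,s-z}$, where $C$ is independent of $T$.
\end{lem}

\begin{proof}
On $B_{r_1}$ we have $(\cL-\cL_*)v=-\Delta Dv-R'(U_*)v$, which gains a factor $\varrho^b$ in our norms. Fix $r_0$ small and let $T\le r_0^z$. By a Neumann series, $\cL_*+\chi_{2r_0}(\cL-\cL_*)$ has a uniformly bounded right inverse $G_1$ on $[-T,0]\times\R^d$. Put $v_1=\chi_{r_0}G_1(\chi_{r_0}g)$. Then $g_2=g-\cL v_1$ vanishes on $B_{r_0}$, and its unweighted H\"older norm is at most $C\|g\|_{0,s-z}$.

Modify $U^0$ inside $B_{r_0/4}$ so as to make it smooth and positive, and let $\widetilde\cL$ be the corresponding linearized operator. Solve
\[
\widetilde\cL v_2=g_2,\qquad\pa_nv_2=0,\qquad v_2(-T)=0 .
\]
Near $\pa\Omega$ the principal part is constant and diagonalizable, so the Schauder theory \cite{LSU} applies. It bounds $v_2$ in $\mathscr C^{5/4,5/2}_{t,x}$, uniformly in $T$. Since $v_2(-T)=0$, the $\mathscr C^{1/4,1/2}_{t,x}$ norms of $v_2$ and $\nabla v_2$ are at most $CT^{1/4}\|g\|_{0,s-z}$.

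For $v=v_1+(1-\chi_{r_0/4})v_2$, the error $\cL v-g$ is a commutator of order one acting on $v_2$, supported away from the origin. Its norm is at most $CT^{1/4}\|g\|_{0,s-z}$. A second Neumann series concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak e=\mathscr F(U^0)$. This function is smooth away from the origin and constant near $\pa\Omega$. On $B_{r_1}$ it equals $-\Delta DU_*-R(U_*)$, so $\|\mathfrak e\|_{0,-z}\le C$. For $r$ small and $T\le r^z$, set
\[
U^1=U^0-t\,(1-\chi_r)\,\mathfrak e(0,\cdot).
\]
Then $\pa_nU^1=0$, and $\mathscr F(U^1)-\chi_r\mathfrak e$ is smooth, supported in $|x|\ge r$, and zero at $t=0$. Therefore
\[
\|\mathscr F(U^1)\|_{0,s-z}\le Cr^{-s}+C_rT^{3/4},\qquad\|U^1-U^0\|_{2,s}\le C_rT^{3/4}.
\]
As $s<0$, both quantities can be made arbitrarily small by choosing $r$ and then $T$.

Let $\mathscr B$ be the symmetric bilinear map giving the quadratic part of $\mathscr F$. As $s>-b$, we have $2s-2\ge s-z$, whence $\|\mathscr B(v,v')\|_{0,s-z}\le C\|v\|_{2,s}\|v'\|_{2,s}$. So the map
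\[
v\longmapsto-G\big[\mathscr F(U^1)+2\mathscr B(U^1-U^0,v)+\mathscr B(v,v)\big]
\]
is a contraction on a small ball of $\|\cdot\|_{2,s}$. Its fixed point gives a classical solution $U=U^1+v$ of \eqref{skt} on $[-T,0)\times\overline\Omega$.

The difference $U-U^0$ is bounded by a small multiple of $\varrho^s\le C\varrho^{-b}$. Hence each $u_i$ is positive and comparable to $\varrho^{-b}$. By parabolic regularity, $U$ is smooth for $-T<t<0$. We restrict it to $[-T/2,0)$ and translate time. Since $b/z=\theta$ and $z=2/(1-\theta)$, this gives \eqref{rate}.
\end{proof}

\section{Appendix: the linear estimates}\label{s5}

We prove Lemma \ref{lin}. Fix a component and a mode, and write $\lambda=\lambda_{j,k}$ and $m=m_k$. It suffices to obtain $\|w\|_X\lesssim\|g\|_Y$, uniformly in $k$. We have $3/2\le\lambda\le6$, and $\lambda$ is constant outside the layer $|\xi-\sigma_j|\le\gamma$ of a front.

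Put $P=w'$ and $J=w/\lambda-\kappa(hP+w/\xi)$. The equation $Lw=g$ can be written in either of the forms
\begin{gather}
J'+(m-1)\kappa w/\xi^2=g,\label{a1}\\
(h\kappa P)'=\Big(\frac1\lambda-\frac\kappa\xi\Big)P+G,\qquad G=-g+\Big(\frac{m\kappa}{\xi^2}+\Big(\frac1\lambda\Big)'-\frac{\kappa'}\xi\Big)w .\label{a2}
\end{gather}
From \eqref{a2} we get $(h\xi|P|)'\le-\frac14|P|+\xi|G|$ on $(0,1)$, and $(h\kappa|P|)'\ge\frac1{10}|P|-|G|$ on $(20,\infty)$. Hence
\begin{equation}\label{ends}
\int_0^1|P|+\int_{20}^\infty|P|+h|P(1)|+h|P(20)|\le C\|G\|_Y,
\end{equation}
provided that $\liminf_{0}\xi|P|=\liminf_\infty|P|=0$. This holds in particular if $w\in X$. For given $G\in Y$, such solutions $P$ exist on both end intervals, as limits of solutions vanishing at $1/M$ and $M$.

\subsection{The modes $k\ge2$}

Let $w\in X$ solve $Lw=g$. Kato's inequality gives $L|w|\le|g|$. Multiply by $\varphi=\min(\xi,1)$ and integrate over $(\xi_0,\xi_1)$. The formal adjoint satisfies
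\[
L^*\varphi=\varphi'\Big(\frac1\xi-\frac1\lambda\Big)+h\delta_1+(m-1)\frac{\kappa\varphi}{\xi^2}\ge(m-1)\frac{\kappa\varphi}{\xi^2}.
\]
For $\xi_0$ small and $\xi_1$ large, the boundary terms are at least $-h\xi_0|P(\xi_0)|-h|P(\xi_1)|$. This tends to $0$ along a suitable sequence. Therefore
\[
(m-1)\int_0^\infty\frac{\kappa\varphi|w|}{\xi^2}\le\|g\|_Y .
\]
Since $m\ge2$, it follows that $\|G\|_Y\lesssim\|g\|_Y$. Then \eqref{ends} controls $P$ on the end intervals, as well as $w(1)$ and $J(1)$. By \eqref{a1}, $\sup_{[1,20]}|J|\lesssim\|g\|_Y$. The identity $hP=w/\lambda-w/\xi-J$ now bounds $\int_1^{20}|P|$. So $\|w\|_X\lesssim\|g\|_Y$, and solutions in $X$ are unique.

The same estimate holds on $(1/M,M)$ with Neumann conditions, uniformly in $M$. It gives uniqueness, and hence existence, for these regular boundary value problems. Letting $M\to\infty$ gives existence on $(0,\infty)$.

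\subsection{The mode $0$}

The term $\kappa'w/\xi$ in \eqref{a2} has norm $O(\alpha)$ from $X$ to $Y$. We drop it, and restore it at the end by a Neumann series.

For a front, we first solve on the layer, with $w(\sigma_j)=P(\sigma_j)=0$. By Lemma \ref{front} (ii), homogeneous solutions of $hw'=(1/\lambda-1/\xi)w-J$ decay away from $\sigma_j$ at a rate $c/h$, outside an interval of length $O(h)$. Thus, in the layer,
\begin{equation}\label{layer}
|w(\xi)|\le C\sup\{|J(y)|:y\text{ between }\sigma_j\text{ and }\xi\}.
\end{equation}
As $J'=g+w/\xi^2$ and $J(\sigma_j)=0$, Gronwall's lemma gives $|w|+h|P|\le C\|g\|_Y$ there.

Outside the layer, \eqref{a2} is a first order equation for $P$, with $G=-g$. We solve it on the end intervals as in \eqref{ends}. We then continue $P$ from $1$, from $20$ and from the edges of the layer, towards the sonic points $\lambda_j^\pm$. In these directions homogeneous solutions decrease in modulus, so $|P|\lesssim\|g\|_Y$ on $[1,20]$. The jumps of $-hP$ at $\lambda_j^\pm$ are the multipliers, and $w$ is obtained by integration.

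For a relay there is no layer. We continue $P$ from $1$ and $20$ towards $2\sigma_l$, and we normalize by $w(1)=0$.

\subsection{The mode $1$}

Here $m=1$. We take $J=C^\pm+\int_1^\xi g$ for $\pm(\xi-\sigma_j)>0$, with $C^+=C^-$ in the case of a relay. It remains to solve
\[
h\kappa w'=\Big(\frac1\lambda-\frac\kappa\xi\Big)w-J .
\]
On $(0,1)$ we take the solution vanishing at $0$, for which
\[
\int_0^1\frac{|w|}\xi+h|w(1)|\le C\int_0^1|J|\le C(|C^-|+\|g\|_Y).
\]
On $(20,\infty)$ we take the bounded solution, for which $\sup|w|\le C\sup|J|$. For a front, we also start from $w(\sigma_j)=0$ and use \eqref{layer}. We continue these solutions towards the sonic points, which are $\lambda_j^\pm$ for a front and $\sigma_l$ for a relay.

At a sonic point $\nu$, the jump of $w$ is an affine function of the corresponding constant $C^\pm$, and its value for $C^\pm=0$ is $\tO(\|g\|_Y)$. The two sides contribute to its slope with the same sign. The slope is thus at least $ch^{-1}\int\Gamma_\nu\ge1$ in modulus. So there is a unique choice of constants which makes $w$ continuous, and it satisfies $|C^\pm|\lesssim\|g\|_Y$. For a front, the multiplier is $C^+-C^-$.

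The equation now bounds $w'$ in $L^1(0,20)$. Finally, $w$ is bounded, so $\liminf_\infty|P|=0$, and the part of \eqref{ends} on $(20,\infty)$ bounds $w'$ in $L^1(20,\infty)$. This ends the proof of Lemma \ref{lin}. \qed

\begin{thebibliography}{99}\small
\bibitem{Amann} H. Amann. Dynamic theory of quasilinear parabolic equations. II. Reaction-diffusion systems. \emph{Differential Integral Equations} 3 (1990).
\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy. \emph{Special Functions}. Cambridge University Press, 1999.
\bibitem{BGZ} X. Bai, H. Guo and M. Zhou. Global classical solutions and uniform boundedness for the two-species SKT system. arXiv:2612.32914.
\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert. Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions. arXiv:2503.08186.
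\bibitem{BRZ} M. Braukhoff, C. Raithel and N. Zamponi. Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure. arXiv:2204.06080.
\bibitem{CJ} L. Chen and A. J\"ungel. Analysis of a parabolic cross-diffusion population model without self-diffusion. \emph{J. Differential Equations} 224 (2006).
\bibitem{CDJ} X. Chen, E. S. Daus and A. J\"ungel. Global existence analysis of cross-diffusion population systems for multiple species. \emph{Arch. Ration. Mech. Anal.} 227 (2018).
\bibitem{DLM} L. Desvillettes, T. Lepoutre and A. Moussa. Entropy, duality, and cross diffusion. \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{DLMT} L. Desvillettes, T. Lepoutre, A. Moussa and A. Trescases. On the entropic structure of reaction-cross diffusion systems. \emph{Comm. Partial Differential Equations} 40 (2015); arXiv:1410.7377.
\bibitem{DM} L. Desvillettes and A. Moussa. Perturbative global solutions of a large class of cross diffusion systems in any dimension. arXiv:2403.00391.
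\bibitem{DH} B. Du and P. Huang. A triangle condition for the Shigesada--Kawasaki--Teramoto cross-diffusion system. arXiv:2612.03392.
\bibitem{Ham} F. S. Ham. Shape-preserving solutions of the time-dependent diffusion equation. \emph{Quart. Appl. Math.} 17 (1959).
\bibitem{HNP} L. T. Hoang, T. V. Nguyen and T. V. Phan. Gradient estimates and global existence of smooth solutions to a cross-diffusion system. \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{LM} T. Lepoutre and A. Moussa. Entropic structure and duality for multiple species cross-diffusion systems. \emph{Nonlinear Anal.} 159 (2017).
\bibitem{Mooney} C. Mooney. Finite time blowup for parabolic systems in two dimensions. \emph{Arch. Ration. Mech. Anal.} 223 (2017).
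\bibitem{RW} L. G. Reyna and M. J. Ward. On the exponentially slow motion of a viscous shock. \emph{Comm. Pure Appl. Math.} 48 (1995).
\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.} 79 (1979).
\bibitem{SJ} J. Star\'a and O. John. Some (new) counterexamples of parabolic systems. \emph{Comment. Math. Univ. Carolin.} 36 (1995).
\bibitem{Taubes} C. H. Taubes. Gauge theory on asymptotically periodic 4-manifolds. \emph{J. Differential Geom.} 25 (1987).
\end{thebibliography}

\end{document}
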